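\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\Modl}{\text{--}\mathsf{Mod}}
\newcommand{\tors}{\text{-}\mathsf{tors}}
\newcommand{\ctra}{\text{-}\mathsf{ctra}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Perfect pairings and semi-infinite MGM duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
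We give a short proof of Positselski's semico-semicontra correspondence
for a flat homomorphism of commutative rings with weakly proregular
ideals. The two semiderived categories are described by a common family
of test complexes, on which a dualizing complex defines perfect pairings.
Contraction with a pairing gives a commutative square, and the equivalence
is read off from this square. The quotflatness assumption of the original
theorem is not needed. For the Becker semiderived categories, the
assumption on injective dimensions of fp-injective modules is not needed
either.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\setcounter{subsection}{-1}

\subsection{{}}
Torsion modules and contramodules are related by two kinds of triangulated
equivalences. The Matlis--Greenlees--May (MGM) duality
\cite{DG,PSY,Pmgm} identifies their conventional derived categories. The
covariant Serre--Grothendieck duality, which originates in
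\cite{IK,Neem}, uses a dualizing complex to identify a coderived category
with a contraderived one. Both have recently been extended to Noetherian
formal schemes~\cite{Pform}. The semiderived categories of
\cite{Psemi,Pfp} allow one to combine the two dualities along a ring
homomorphism.

\subsection{{}}
Such a combination is the main result of Positselski's paper~\cite{Ppt}.
Its data are a flat homomorphism $f\colon R\to S$ of commutative rings,
weakly proregular ideals $I\subset R$ and $J\subset S$ with
$f(I)\subset J$ and all the rings $R/I^n$ coherent, and a dualizing
complex $D$ of $I$-torsion $R$-modules. From $D$ one builds a complex $U$
of $J$-torsion $S$-modules. By \cite[Theorem~16.1]{Ppt}, the derived
functors of $\Hom_S(U,-)$ and $U\ot_S-$ give an equivalence of the Becker
semiderived categories
$$
 \sD^{\mathsf{bsico}}_{(R,I)}(S\Modl_{J\tors})\simeq
 \sD^{\mathsf{bsictr}}_{(R,I)}(S\Modl_{J\ctra})
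$$
under two more assumptions: $f$ is ``quotflat'' (or $S$ is Noetherian),
and fp-injective $I$-torsion modules have finite injective dimension. The
version for the Positselski semiderived categories is
\cite[Theorem~16.4]{Ppt}.

We prove the first theorem without either assumption
(Theorem~\ref{main}), and the second one without quotflatness
(Theorem~\ref{main-pos}).

\subsection{{}}
The proof in \cite{Ppt} goes through pseudo-dualizing complexes, their
Auslander and Bass classes, an equivalence for abstract corresponding
classes of modules \cite[Theorem~5.2]{Ppt} resting on
\cite[Appendix~A]{Pps}, and a base change theorem for such classes.
Quotflatness is there to ensure that the classes contain enough
resolutions. We bypass this theory, and do not reprove it.

Our argument has three steps. A \emph{test complex} is a bounded above
complex $P$ of finitely generated projective modules with bounded torsion
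cohomology. First, the functors $P^\vee\ot_R-$ and $\Hom_R(P^\vee,-)$
detect coacyclicity and contraacyclicity, respectively
(Proposition~\ref{detect}). Second, every $P$ has a perfect pairing
$P\ot_RP'\to D$ with another test complex (Proposition~\ref{pairing}).
Multiplying $P$ and $P'$ by Koszul complexes over $S$ turns it into a
perfect pairing with values in~$U$. Third, contraction with this pairing
identifies the $P$-test of a morphism $F\to\Hom_S(U,H)$ with the $P'$-test
of the adjoint morphism $U\ot_SF\to H$ (Proposition~\ref{square}). So one
of these morphisms is invertible in the semiderived category exactly when
the other is, and the theorem follows.

\subsection{{}}
Several of the ideas are borrowed. The complexes $P^\vee$ are the compact
generators of J\o rgensen~\cite{Jor} and Neeman~\cite{Neem}.
Proposition~\ref{detect} is a variant of the compact generation theorems
of Krause~\cite{Kra}, \v S\v tov\'\i\v cek~\cite{Sto}, and
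Positselski--\v S\v tov\'\i\v cek~\cite{PS}; we prove it directly. The
closest precedent for our strategy is the paper of Iyengar and
Krause~\cite{IK}, which derives the covariant duality over a Noetherian
ring from the contravariant one for finitely generated modules. The use of
Koszul complexes follows \cite{DG}, the proof of Proposition~\ref{pairing}
is a way-out argument as in \cite[Section~I.7]{Har}, and
Proposition~\ref{square} is modeled on the definition of a Quillen
equivalence~\cite{Hov}. What we add is the passage through perfect
pairings, which treats the base and the relative direction at once.

Apart from textbook facts, we import only Theorems~\ref{wpr},
\ref{becker}, and~\ref{period}. None of them involves a dualizing complex
or a ring homomorphism. No result of \cite{Ppt} is used.

\Section{Preliminaries on Torsion Modules and Contramodules}

All rings are commutative. Complexes are graded cohomologically, and a
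\emph{finite} complex is one with finitely many nonzero terms. Tensor
products of complexes are totalized by direct sums and $\Hom$ complexes by
products, with the usual sign rule. We write $\sK$ for homotopy
categories, $\sD(S)$ for the derived category of $S$-modules, and put
$P^\vee=\Hom_S(P,S)$ and $E^+=\Hom_{\mathbb Z}(E,\mathbb Q/\mathbb Z)$.

Let $J\subset S$ be the ideal generated by $\bs=(s_1,\dots,s_m)$. An
$S$-module $M$ is \emph{$J$-torsion} if $S[s^{-1}]\ot_SM=0$ for all
$s\in J$, and a \emph{$J$-contramodule} if $\Ext^*_S(S[s^{-1}],M)=0$ for
all $s\in J$. We recall the basic properties \cite{Pmgm,Pcta}. The two
full subcategories $S\Modl_{J\tors}$ and $S\Modl_{J\ctra}$ contain all
$S/J^n$-modules and are closed under kernels, cokernels, and extensions.
The first is closed under direct sums, and its inclusion into $S\Modl$ has
a right adjoint~$\Gamma_J$. The second is closed under products, and its
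inclusion has a left adjoint~$\Delta_J$. The functor $\Gamma_J$ takes
injective modules to injective objects, and $\Delta_J$ takes projective
modules to projective objects. If $N$ is torsion, then $N\ot_SE$ is
torsion and $\Hom_S(N,E)$ is a contramodule for every module~$E$.

Let $K(\bs)$ be the Koszul complex, placed in degrees $-m,\dots,0$. Its
cohomology is annihilated by $J$, and $K(\bs)^\vee\simeq K(\bs)[-m]$. Put
$\bs^n=(s_1^n,\dots,s_m^n)$ and
$$
 K_\infty(\bs)=\varinjlim\nolimits_n K(\bs^n)^\vee
 =\bigotimes\nolimits_j\,(S\to S[s_j^{-1}]).
$$
This is a finite complex of flat modules. For any complex $C$, the
cohomology of $K_\infty(\bs)\ot_SC$ is torsion. If $C$ itself has torsion
cohomology, then $K_\infty(\bs)\ot_SC\to C$ is a quasi-isomorphism.

\begin{lem}\label{nak}
\textup{(a)} A torsion module $M$ with $\Hom_S(S/J,M)=0$ is zero. A
contramodule $C$ with $JC=C$ is zero.

\textup{(b)} A complex $C$ of torsion modules, or of contramodules, is
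acyclic if and only if $K(\bs)\ot_SC$ is acyclic.
\end{lem}

\begin{proof}
Part~(a): the first assertion is clear. If $C$ is a contramodule and
$sC=C$ for some $s\in J$, then every element of $C$ is in the image of a
map $S[s^{-1}]\to C$, so $C=0$. Apply this to the contramodules
$C/(s_1,\dots,s_j)C$ for $j=m-1,\dots,0$ in turn.

Part~(b): the complex $K(s)\ot_SC$ is acyclic if and only if $s$ acts
invertibly on the modules $H^i(C)$. For $s\in J$, a torsion module or
contramodule with an invertible action of $s$ is zero. Now use induction
on~$m$.
\end{proof}

The ideal $J$ is \emph{weakly proregular} if the projective systems
$(H^iK(\bs^n))_n$ are pro-zero for $i<0$, that is, every term receives a
zero transition map. This does not depend on the choice
of~$\bs$~\cite{PSY}.

\begin{thm}[{\cite[Theorems~1.3 and~2.9, Corollary~1.4,
Lemma~5.4(b)]{Pmgm}}]\label{wpr}
Let $J$ be weakly proregular.

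\textup{(a)} The functors from $\sD^{\mathsf b}(S\Modl_{J\tors})$ and
$\sD^{\mathsf b}(S\Modl_{J\ctra})$ to $\sD(S)$ are fully faithful. The
essential image of the first one consists of the complexes with bounded
torsion cohomology.

\textup{(b)} If $L$ is a finite complex of finitely generated projective
modules with torsion cohomology, then $L\to L\ot_S\varprojlim_nS/J^n$ is a
quasi-isomorphism.
\end{thm}

Since $\Tor_i^S(N,F)^+=\Ext^i_S(F,N^+)$, part~(a) gives
\begin{equation}\label{vanish}
 \Ext_S^i(N,H)=0=\Tor^S_i(N,F)\qquad(i>0)
\end{equation}
for any torsion module $N$, injective object $H\in S\Modl_{J\tors}$, and
projective object $F\in S\Modl_{J\ctra}$.

A complex $X$ in $S\Modl_{J\tors}$ is \emph{Becker-coacyclic} if
$\Hom_S(X,H)$ is acyclic for every complex $H$ of injective objects. A
complex $Y$ in $S\Modl_{J\ctra}$ is \emph{Becker-contraacyclic} if
$\Hom_S(F,Y)$ is acyclic for every complex $F$ of projective objects. The
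next theorem holds in all Grothendieck categories and in all locally
presentable abelian categories with enough projectives, respectively.

\begin{thm}[{\cite[Corollaries~9.5 and~7.4]{PS4}}]\label{becker}
Every complex $X$ in $S\Modl_{J\tors}$ has a morphism $X\to\mathbf iX$ to
a complex of injective objects with a Becker-coacyclic cone. Every complex
$Y$ in $S\Modl_{J\ctra}$ has a morphism $\mathbf pY\to Y$ from a complex
of projective objects with a Becker-contraacyclic cone.
\end{thm}

A complex of modules $C$ is \emph{pure acyclic} if $\Hom(M,C)$ is acyclic
for all finitely presented modules $M$, or equivalently, if $M\ot C$ is
acyclic for all such~$M$.

\begin{thm}\label{period}
Over any ring, a pure acyclic complex of projective modules is
contractible, and so is a pure acyclic complex of injective modules.
\end{thm}

For projective modules, see \cite[Theorem~2.5]{BG} or
\cite[Remark~2.15]{Neem}. For injective modules, see
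\cite[Corollary~5.5]{Sto} or~\cite{BCE}.

\Section{Test Complexes}

Let $J\subset S$ be a weakly proregular ideal. A \emph{test complex} over
$(S,J)$ is a bounded above complex $P$ of finitely generated projective
$S$-modules whose cohomology is bounded and $J$-torsion.

For a bounded below complex $W$ we have $\Hom_S(P,W)=P^\vee\ot_SW$. So a
morphism of complexes $w\colon P\to W$ is a cocycle
$\sum_kq_k\ot w_k\in P^\vee\ot_SW$ of degree~$0$, the sum being finite.
Contraction with $w$ defines, for any complexes $F$ and $H$, morphisms of
complexes
\begin{align*}
 \alpha_w\colon\Hom_S(P^\vee,F)&\rarrow W\ot_SF,
 &\phi&\longmapsto\textstyle\sum_k\pm\,w_k\ot\phi(q_k),\\
 \beta_w\colon\Hom_S(W,H)&\rarrow P^\vee\ot_SH,
 &\psi&\longmapsto\textstyle\sum_k\pm\,q_k\ot\psi(w_k).
\end{align*}

\begin{lem}\label{contract}
Let $w\colon P\to W$ be a quasi-isomorphism from a test complex to a
bounded below complex of torsion modules. Then $\alpha_w$ is a
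quasi-isomorphism for every complex $F$ of projective objects of
$S\Modl_{J\ctra}$, and $\beta_w$ is a quasi-isomorphism for every complex
$H$ of injective objects of $S\Modl_{J\tors}$.
\end{lem}

\begin{proof}
For large $n$, the morphism $w$ factors into quasi-isomorphisms
$P\to N\to W$, where $N=\tau_{\le n}W$ is a finite complex. Let $C$ and
$C'$ be their cones. Accordingly, $\alpha_w$ factors through $N\ot_SF$ and
$\beta_w$ factors through $\Hom_S(N,H)$. Up to shift, the cones of the
four factors are
\begin{gather*}
 \Tot^{\Pi}(C^i\ot_SF^j),\qquad \Tot^{\oplus}(C'^{\,i}\ot_SF^j),\\
 \Tot^{\Pi}\Hom_S(C'^{\,i},H^j),\qquad \Tot^{\oplus}\Hom_S(C^i,H^j).
\end{gather*}
The complex $C'$ is a bounded below acyclic complex of torsion modules.
The complex $C$ is bounded above and acyclic, and its terms are sums of
projective and torsion modules. By~\eqref{vanish}, both stay acyclic after
applying $-\ot_SF^j$ or $\Hom_S(-,H^j)$. Thus the four bicomplexes have
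exact columns (a column has $j$ fixed). The columns are uniformly bounded
above in the two $\Tot^\Pi$ cases, and uniformly bounded below in the two
$\Tot^\oplus$ cases. In either situation the total complex is acyclic: one
removes the components of a cocycle by coboundaries one at a time,
starting from the highest degree along the columns.
\end{proof}

\begin{lem}\label{easy}
Let $Q$ be any complex of projective $S$-modules. Then $Q\ot_SX$ is
acyclic for every Becker-coacyclic complex $X$ in $S\Modl_{J\tors}$, and
$\Hom_S(Q,Y)$ is acyclic for every Becker-contraacyclic complex $Y$ in
$S\Modl_{J\ctra}$.
\end{lem}

\begin{proof}
We have $(Q\ot_SX)^+=\Hom_S(X,\Gamma_J(Q^+))$ and
$\Hom_S(Q,Y)=\Hom_S(\Delta_JQ,Y)$.
\end{proof}

\Section{Adically Coherent Rings}

From now on, $I\subset R$ is a weakly proregular ideal generated by a
finite sequence~$\br$, and $R$ is \emph{$I$-adically coherent}: all the
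rings $R/I^n$ are coherent. Let $\sC$ be the category of finitely
presented $R$-modules that are $I$-torsion. It is the union of the
categories of finitely presented $R/I^n$-modules, so it is closed under
kernels, cokernels, and extensions. A torsion module $E$ is
\emph{fp-injective} if $\Ext^1_R(M,E)=0$ for all $M\in\sC$.

\begin{lem}\label{coh}
Let $M\in\sC$.

\textup{(a)} One has $\Ext_R^i(M,E)=0$ for all $i>0$ and all fp-injective
torsion modules~$E$.

\textup{(b)} The module $M$ has a resolution by finitely generated free
$R$-modules.
\end{lem}

\begin{proof}
Put $K_n=K(\br^n)$ and $R_n=H^0(K_n)\in\sC$. Suppose that $E$ is an
$R$-module such that $\Hom_R(-,E)$ is exact on $\sC$ and
$\varinjlim_nH^i\Hom_R(K_n,E)=0$ for $i>0$. We claim that
$\Ext^i_R(M,E)=0$ for all $M\in\sC$ and $i>0$.

The other cohomology modules of the $K_n$ form pro-zero systems, so
$$
 \varinjlim\nolimits_n\Ext^i_R(R_n,E)\simeq
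 \varinjlim\nolimits_nH^i\Hom_R(K_n,E)=0.
$$
Hence any class $\xi\in\Ext^i_R(M,E)$ is killed by some surjection
$R_n^k\to M$. Its kernel $M'$ lies in $\sC$, and $\xi$ comes from
$\Ext_R^{i-1}(M',E)$. Thus $\xi=0$, by exactness of $\Hom_R(-,E)$ if
$i=1$, and by induction if $i>1$.

Part~(a) follows, as $\varinjlim_n\Hom_R(K_n,E)=K_\infty(\br)\ot_RE=E$ for
a torsion module~$E$.

For part~(b), take $E=(R^\Xi)^+$, where $R^\Xi$ is a product of copies
of~$R$. The functor $\Hom_R(M,E)=(M^\Xi)^+$ is exact on $\sC$, and the
modules $H^i\Hom_R(K_n,E)=(H^{-i}(K_n)^\Xi)^+$ have zero direct limit for
$i>0$. So the claim gives $\Tor_i^R(M,R^\Xi)=0$ for all $i>0$ and
all~$\Xi$. We finish as in the Bieri--Eckmann criterion~\cite{BE}. For an
exact sequence $0\to M'\to R^k\to M\to0$, the vanishing of $\Tor_1$
implies that $M'\ot_RR^\Xi\to M'^{\,\Xi}$ is bijective for all~$\Xi$. This
means that $M'$ is finitely presented \cite[Tag~059K]{SP}. The module $M'$
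inherits the $\Tor$ vanishing, so we can iterate.
\end{proof}

\begin{prop}\label{detect}
\textup{(a)} A complex $X$ in $R\Modl_{I\tors}$ is Becker-coacyclic if and
only if $P^\vee\ot_RX$ is acyclic for all test complexes $P$ over $(R,I)$.

\textup{(b)} A complex $Y$ in $R\Modl_{I\ctra}$ is Becker-contraacyclic if
and only if $\Hom_R(P^\vee,Y)$ is acyclic for all test complexes $P$ over
$(R,I)$.
\end{prop}

\begin{proof}
The ``only if'' assertions are cases of Lemma~\ref{easy}. For the
converses, the same lemma lets us replace $X$ by $H=\mathbf iX$ and $Y$ by
$F=\mathbf pY$. Apply Lemma~\ref{contract} to the resolutions $P\to M$
from Lemma~\ref{coh}(b). It shows that $\Hom_R(M,H)$, respectively
$M\ot_RF$, is acyclic for all $M\in\sC$. Hence
$\overline H=\Hom_R(R/I,H)$ is a pure acyclic complex of injective
$R/I$-modules, and $\overline F=F/IF$ is a pure acyclic complex of
projective $R/I$-modules. They are contractible by Theorem~\ref{period}.

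Part~(a): using injectivity, extend a contracting homotopy of
$\overline H$ to a map $h\colon H\to H$ of degree~$-1$. The endomorphism
$u=dh+hd$ is the identity on $\overline H$, so $\ker u=0$ by
Lemma~\ref{nak}(a). Then $u$ is split injective in each degree, so
$\Hom_R(R/I,\operatorname{coker}u)=0$ and $\operatorname{coker}u=0$. Thus
$H$ has a null-homotopic automorphism and is contractible.

Part~(b): using projectivity, lift a contracting homotopy of $\overline F$
to $h\colon F\to F$. Now $u=dh+hd$ is the identity modulo $I$, so
$\operatorname{coker}u=0$ by Lemma~\ref{nak}(a). Then $u$ is split
surjective in each degree, so $\ker u=I\ker u$ and $\ker u=0$. Thus $F$ is
contractible.
\end{proof}

\Section{Dualizing Complexes and Perfect Pairings}

Following \cite[Sections~4 and~10]{Ppt}, we call a finite complex $D$ of
$I$-torsion $R$-modules \emph{dualizing} if
\begin{enumerate}
\item[(i)] $D$ is quasi-isomorphic to a finite complex of fp-injective
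torsion modules;
\item[(ii)] for every finite test complex $L$, the complex $\Hom_R(L,D)$
is quasi-isomorphic to a bounded above complex of finitely generated
projective modules;
\item[(iii)] the homothety map $\varprojlim_nR/I^n\to H^*\RHom_R(D,D)$ is
an isomorphism.
\end{enumerate}

Let $P$ and $P'$ be test complexes and $V$ a finite complex over the same
ring. A morphism of complexes $P\ot P'\to V$ is a \emph{perfect pairing}
if both adjoint morphisms $P\to\Hom(P',V)$ and $P'\to\Hom(P,V)$ are
quasi-isomorphisms. As $P$, $P'$, and $P\ot P'$ are bounded above
complexes of projectives, a pairing may be constructed, and its
perfectness checked, in the derived category.

\begin{prop}\label{pairing}
Let $D$ be a dualizing complex. For every test complex $P$ over $(R,I)$,
there are a test complex $P'$ and a perfect pairing $P\ot_RP'\to D$.
\end{prop}

\begin{proof}
Let $\sT\subset\sD(R)$ be the triangulated subcategory of complexes with
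bounded cohomology lying in~$\sC$. The objects isomorphic to bounded above
complexes of finitely generated projectives also form a triangulated
subcategory. It contains $\sC$ by Lemma~\ref{coh}(b), and the top
cohomology module of each of its objects is finitely presented. By
induction on the number of nonzero cohomology modules, $\sT$ consists
precisely of the objects isomorphic to test complexes.

Put $N^*=\RHom_R(N,D)$. It suffices to show, for $N\in\sT$, that
$N^*\in\sT$ and that $N\to N^{**}$ is an isomorphism. Indeed, we can then
take $P'\simeq P^*$ with the evaluation pairing.

Both assertions hold for a finite test complex~$L$. The first follows
from~(ii). For the second, (iii) identifies $L\to L^{**}\simeq
L\ot_R\RHom_R(D,D)$ with the map of Theorem~\ref{wpr}(b).

Let the complex in (i) be placed in degrees $[a,b]$. By
Lemma~\ref{coh}(a), for $M\in\sC$ the cohomology of $M^*$ lies in degrees
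$[a,b]$. Therefore,
\begin{equation}\label{ampl}
 N\in\sT,\ \ H^i(N)=0\text{ for }i\notin[p,q]
 \ \Longrightarrow\ H^i(N^*)=0\text{ for }i\notin[a-q,\,b-p].
\end{equation}

Now let $N\in\sT$ have top cohomology in degree~$q$. Since
$\varinjlim_n\Hom_R(K(\br^n),N)\to N$ is a quasi-isomorphism, every
element of $H^q(N)$ is in the image of a morphism $K(\br^n)[-q]\to N$. So
a finite direct sum of such morphisms is surjective on $H^q$. Its cone
lies in $\sT$ and has cohomology in degrees~$<q$. Iterating, we obtain for
every $k$ a distinguished triangle
$$
 L\rarrow N\rarrow N_k\rarrow L[1],
$$
where $L$ is a finite test complex and $N_k\in\sT$ has cohomology in
degrees $\le-k$.

By~\eqref{ampl}, $N_k^*$ has cohomology in degrees $\ge a+k$. Hence
$H^i(N^*)\simeq H^i(L^*)\in\sC$ for $i<a+k-1$. As $k$ is arbitrary and
$N^*$ has bounded cohomology, $N^*\in\sT$. This applies to $N_k$ as well,
so by~\eqref{ampl} the cohomology of $N_k^{**}$ lies in degrees
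$\le b-a-k$. The cone of $N\to N^{**}$ is isomorphic to the cone of
$N_k\to N_k^{**}$. Its cohomology thus lies in degrees $\le b-a-k$ for
every $k$, and vanishes.
\end{proof}

\Section{Semico-Semicontra Correspondence}

Let $f\colon R\to S$ be a ring homomorphism and $J=(\bs)\subset S$ a
weakly proregular ideal containing $f(I)$. A complex in $S\Modl_{J\tors}$
is \emph{semicoacyclic} if it is Becker-coacyclic in $R\Modl_{I\tors}$. A
complex in $S\Modl_{J\ctra}$ is \emph{semicontraacyclic} if it is
Becker-contraacyclic in $R\Modl_{I\ctra}$. The Verdier quotients of the
homotopy categories by these classes are the \emph{Becker semiderived
categories}, denoted by $\sD^{\mathsf{bsico}}_{(R,I)}$ and
$\sD^{\mathsf{bsictr}}_{(R,I)}$.

A \emph{relative dualizing complex} is a finite complex $U$ of $J$-torsion
$S$-modules isomorphic to $K_\infty(\bs)\ot_RD$ in $\sD(S)$. It exists by
Theorem~\ref{wpr}(a).

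\begin{thm}\label{main}
Let $f\colon R\to S$ be a flat homomorphism of commutative rings, and let
$I\subset R$ and $J\subset S$ be weakly proregular finitely generated
ideals with $f(I)\subset J$. Assume that $R$ is $I$-adically coherent. Let
$D$ be a dualizing complex of $I$-torsion $R$-modules and $U$ a
corresponding relative dualizing complex. Then the derived functors
$$
 \RHom_S(U,X)=\Hom_S(U,\mathbf iX),\qquad
 U\ot_S^{\mathbb L}Y=U\ot_S\mathbf pY
$$
are well-defined on the Becker semiderived categories, and are mutually
inverse triangulated equivalences
$$
 \sD^{\mathsf{bsico}}_{(R,I)}(S\Modl_{J\tors})\simeq
 \sD^{\mathsf{bsictr}}_{(R,I)}(S\Modl_{J\ctra}).
$$
\end{thm}

We keep these assumptions through the end of the proof, and write
$K=K(\bs)$. Flatness of $f$ is used only in the following lemma.

\begin{lem}\label{base}
Let $\pi\colon P\ot_RP'\to D$ be a perfect pairing of test complexes over
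$(R,I)$. Then $\widetilde P=K\ot_RP$ and $\widetilde P'=K^\vee\ot_RP'$ are
test complexes over $(S,J)$, and there is a perfect pairing
$\widetilde P\ot_S\widetilde P'\to U$.
\end{lem}

\begin{proof}
Both $K$ and $K^\vee$ are finite complexes of flat $R$-modules. So
$\widetilde P$ and $\widetilde P'$ have bounded cohomology, which is
annihilated by~$J$. Tensoring the evaluation map $K\ot_SK^\vee\to S$ with
$\pi$ gives a pairing $\widetilde P\ot_S\widetilde P'\to S\ot_RD$. Its two
adjoint morphisms are obtained from those of $\pi$ by applying $K\ot_R-$
and $K^\vee\ot_R-$. Hence it is perfect.

Let $Z$ be the cone of the morphism
$U\simeq K_\infty(\bs)\ot_RD\to S\ot_RD$ in $\sD(S)$. The map
$K\ot_SK_\infty(\bs)\to K$ is a quasi-isomorphism of finite complexes of
flat $R$-modules, so $K\ot_SZ$ is acyclic. Each of the complexes
$\widetilde P$, $\widetilde P'$, and $\widetilde P\ot_S\widetilde P'$ has
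a shift of $K$ as a tensor factor. Therefore, $\RHom_S(-,Z)$ vanishes on
all three. Vanishing on the third one shows that our pairing lifts to~$U$.
Vanishing on the first two shows that the lift is perfect.
\end{proof}

\begin{prop}\label{square}
Let $F$ be a complex of projective objects of $S\Modl_{J\ctra}$ and $H$ a
complex of injective objects of $S\Modl_{J\tors}$. Let
$g\colon U\ot_SF\to H$ and $g'\colon F\to\Hom_S(U,H)$ be adjoint morphisms
of complexes. Then the cone $X$ of $g$ is semicoacyclic if and only if the
cone $Y$ of $g'$ is semicontraacyclic.
\end{prop}

\begin{proof}
Take any perfect pairing $P\ot_RP'\to D$ of test complexes over $(R,I)$.
Put $Q=\widetilde P^\vee$ and $Q'=\widetilde P'^{\,\vee}$. The pairing of
Lemma~\ref{base} is a cocycle $\sum_kq_k\ot q'_k\ot u_k$ in
$Q\ot_SQ'\ot_SU$. It can be read both as a quasi-isomorphism
$w\colon\widetilde P\to Q'\ot_SU$ and as a quasi-isomorphism
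$w'\colon\widetilde P'\to Q\ot_SU$. Consider the square
$$
\begin{CD}
 \Hom_S(Q,F) @>{g'}>> \Hom_S(Q\ot_SU,\,H)\\
 @V{\alpha_w}VV @VV{\beta_{w'}}V\\
 Q'\ot_SU\ot_SF @>{g}>> Q'\ot_SH.
\end{CD}
$$
It commutes: both compositions send $\phi$ to
$\sum_k\pm\,q'_k\ot g(u_k\ot\phi(q_k))$, with the signs given by the sign
rule. The vertical arrows are quasi-isomorphisms by Lemma~\ref{contract}.
The cones of the horizontal arrows are
$$
 \Hom_S(Q,Y)\simeq K\ot_S\Hom_R(P^\vee,Y)
 \quad\text{and}\quad
 Q'\ot_SX\simeq K\ot_S(P'^{\,\vee}\ot_RX).
$$
Here $\Hom_R(P^\vee,Y)$ is a complex of $J$-contramodules and
$P'^{\,\vee}\ot_RX$ is a complex of $J$-torsion modules. By
Lemma~\ref{nak}(b), we conclude that
$$
 \Hom_R(P^\vee,Y)\text{ is acyclic}
 \quad\Longleftrightarrow\quad
 P'^{\,\vee}\ot_RX\text{ is acyclic}.
$$
By Proposition~\ref{pairing} and the symmetry of perfect pairings, every
test complex over $(R,I)$ occurs in the role of $P$ and also in the role
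of~$P'$. Proposition~\ref{detect} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{easy} to the complexes $S\ot_RP^\vee$. Together with
Proposition~\ref{detect}, it shows that Becker-coacyclic complexes in
$S\Modl_{J\tors}$ are semicoacyclic, and Becker-contraacyclic complexes in
$S\Modl_{J\ctra}$ are semicontraacyclic. By Theorem~\ref{becker}, the
semiderived categories are therefore the quotients of the homotopy
categories $\sK_{\mathsf{inj}}$ of injective objects and
$\sK_{\mathsf{proj}}$ of projective objects by their semicoacyclic and
semicontraacyclic complexes.

The resolution functors $\mathbf i$ and $\mathbf p$ are respectively left
and right adjoint to the inclusions of $\sK_{\mathsf{inj}}$ and
$\sK_{\mathsf{proj}}$ into the homotopy categories of all complexes. So we
have an adjoint pair of triangulated functors
$$
 \Phi=\mathbf i(U\ot_S-)\colon\sK_{\mathsf{proj}}\rightleftarrows
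 \sK_{\mathsf{inj}}\,:\!\Psi=\mathbf p\Hom_S(U,-).
$$
By Proposition~\ref{square}, a morphism $\Phi F\to H$ has a semicoacyclic
cone if and only if its adjoint $F\to\Psi H$ has a semicontraacyclic cone.
Taking $H=0$, and then $F=0$, we see that $\Phi$ and $\Psi$ descend to the
quotient categories. Taking the identity morphisms of $\Phi F$ and
$\Psi H$, we see that the adjunction unit and counit become isomorphisms
there.
\end{proof}

For $S=R$ and $J=I$, we obtain \cite[Corollary~11.4]{Ppt} without its
assumption on injective dimensions. For $I=0$ and rings that need not be
commutative, the question whether that assumption can be omitted is raised
in~\cite{WE}.

We turn to the Positselski semiderived categories
$\sD^{\mathsf{sico}}_{(R,I)}$ and $\sD^{\mathsf{sictr}}_{(R,I)}$. They are
defined as above, with Becker's classes of complexes over $R$ replaced by
the following ones. The \emph{Positselski-coacyclic} complexes form the
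smallest triangulated subcategory of $\sK(R\Modl_{I\tors})$ that contains
the totalizations of short exact sequences of complexes and is closed
under direct sums. The \emph{Positselski-contraacyclic} complexes in
$R\Modl_{I\ctra}$ are defined in the same way using products. An
$I$-contramodule $F$ is \emph{contraflat} if $F/I^nF$ is flat over $R/I^n$
for all~$n$.

\begin{thm}\label{main-pos}
In the setting of Theorem~\ref{main}, assume that the fp-injective
$I$-torsion modules have finite injective dimension in $R\Modl_{I\tors}$
and the contraflat $I$-contramodules have finite projective dimension in
$R\Modl_{I\ctra}$. Then the same derived functors are mutually inverse
triangulated equivalences
$$
 \sD^{\mathsf{sico}}_{(R,I)}(S\Modl_{J\tors})\simeq
 \sD^{\mathsf{sictr}}_{(R,I)}(S\Modl_{J\ctra}).
$$
\end{thm}

\begin{proof}
It suffices to show that Positselski's and Becker's classes over $R$
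coincide. We recall the standard argument
\cite[Sections~3.7--3.8]{Pkoszul}. The former classes are contained in the
latter directly by the definitions.

Given a complex $X$ in $R\Modl_{I\tors}$, choose an exact sequence
$0\to X\to H_0\to H_1\to\dotsb$, where the $H_n$ are complexes of
injective objects. Put $E=\Tot^\oplus(H_\bullet)$. The cone $T$ of
$X\to E$ is the increasing union of the totalizations $T_n$ of the
canonical truncations of this sequence, which are finite exact sequences
of complexes. The exact sequence
$0\to\bigoplus T_n\to\bigoplus T_n\to T\to0$ shows that $T$ is
Positselski-coacyclic.

The module $\bigoplus_iE^i$ is a direct sum of injective objects, so it is
fp-injective by Lemma~\ref{coh}(b). Hence the injective dimensions of the
$E^i$ are uniformly bounded, and $E$ has a finite coresolution by
complexes of injective objects. Let $H$ be its totalization. Then $X\to H$
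has a Positselski-coacyclic cone. If $X$ is Becker-coacyclic, then so
is~$H$. Thus $H$ is contractible and $X$ is Positselski-coacyclic.

For contramodules, reverse the arrows and replace direct sums by products.
The union becomes the limit of a tower of surjections, so
$0\to T\to\prod T_n\to\prod T_n\to0$ is exact. Products of projective
objects are contraflat, because $R/I^n\ot_R-$ commutes with products, and
products of flat modules over the coherent ring $R/I^n$ are
flat~\cite{Cha}. The rest of the argument is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE}
S.~Bazzoni, M.~Cort\'es-Izurdiaga, S.~Estrada. Periodic modules and
acyclic complexes. \emph{Algebr. Represent. Theory} \textbf{23},
1861--1883, 2020.

\bibitem{BG}
D.~Benson, K.~Goodearl. Periodic flat modules, and flat modules for finite
groups. \emph{Pacific J. Math.} \textbf{196}, 45--67, 2000.

\bibitem{BE}
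R.~Bieri, B.~Eckmann. Finiteness properties of duality groups.
\emph{Comment. Math. Helv.} \textbf{49}, 74--83, 1974.

\bibitem{Cha}
S.~Chase. Direct products of modules. \emph{Trans. Amer. Math. Soc.}
\textbf{97}, 457--473, 1960.

\bibitem{DG}
W.~Dwyer, J.~Greenlees. Complete modules and torsion modules.
\emph{Amer. J. Math.} \textbf{124}, 199--220, 2002.

\bibitem{Har}
R.~Hartshorne. Residues and duality. Lecture Notes in Math.~20, Springer,
1966.

\bibitem{Hov}
M.~Hovey. Model categories. Math. Surveys and Monographs~63, AMS, 1999.

\bibitem{IK}
S.~Iyengar, H.~Krause. Acyclicity versus total acyclicity for complexes
over noetherian rings. \emph{Doc. Math.} \textbf{11}, 207--240, 2006.

\bibitem{Jor}
P.~J\o rgensen. The homotopy category of complexes of projective modules.
\emph{Adv. Math.} \textbf{193}, 223--232, 2005.

\bibitem{Kra}
H.~Krause. The stable derived category of a Noetherian scheme.
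\emph{Compos. Math.} \textbf{141}, 1128--1162, 2005.

\bibitem{Neem}
A.~Neeman. The homotopy category of flat modules, and Grothendieck
duality. \emph{Invent. Math.} \textbf{174}, 255--308, 2008.

\bibitem{PSY}
M.~Porta, L.~Shaul, A.~Yekutieli. On the homology of completion and
torsion. \emph{Algebr. Represent. Theory} \textbf{17}, 31--67, 2014.
Erratum, \textbf{18}, 1401--1405, 2015.

\bibitem{Psemi}
L.~Positselski. Homological algebra of semimodules and semicontramodules.
Monografie Matematyczne~70, Birkh\"auser, 2010.

\bibitem{Pkoszul}
L.~Positselski. Two kinds of derived categories, Koszul duality, and
comodule-contramodule correspondence. \emph{Mem. Amer. Math. Soc.}
\textbf{212}, no.~996, 2011.

\bibitem{Pmgm}
L.~Positselski. Dedualizing complexes and MGM duality. \emph{J. Pure Appl.
Algebra} \textbf{220}, 3866--3909, 2016.

\bibitem{Pcta}
L.~Positselski. Contraadjusted modules, contramodules, and reduced
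cotorsion modules. \emph{Moscow Math. J.} \textbf{17}, 385--455, 2017.

\bibitem{Pfp}
L.~Positselski. Coherent rings, fp-injective modules, dualizing complexes,
and covariant Serre--Grothendieck duality. \emph{Selecta Math.}
\textbf{23}, 1279--1307, 2017.

\bibitem{Pps}
L.~Positselski. Pseudo-dualizing complexes and pseudo-derived categories.
\emph{Rend. Semin. Mat. Univ. Padova} \textbf{143}, 153--225, 2020.

\bibitem{Ppt}
L.~Positselski. Pseudo-dualizing complexes of torsion modules and
semi-infinite MGM duality. arXiv:2511.04571.

\bibitem{Pform}
L.~Positselski. Contraherent cosheaves of contramodules on Noetherian
formal schemes. arXiv:2603.27732.

\bibitem{PS4}
L.~Positselski, J.~\v S\v tov\'\i\v cek. Derived, coderived, and
contraderived categories of locally presentable abelian categories.
\emph{J. Pure Appl. Algebra} \textbf{226}, 106883, 2022.

\bibitem{PS}
L.~Positselski, J.~\v S\v tov\'\i\v cek. Compact generators of the
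contraderived category of contramodules. arXiv:2412.20494.

\bibitem{SP}
The Stacks Project. \texttt{https://stacks.math.columbia.edu}.

\bibitem{Sto}
J.~\v S\v tov\'\i\v cek. On purity and applications to coderived and
singularity categories. arXiv:1412.1615.

\bibitem{WE}
J.~Wang, S.~Estrada. Homotopy equivalences and Grothendieck duality over
rings with finite Gorenstein weak global dimension. arXiv:2402.03010.

\end{thebibliography}

\end{document}
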